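\documentclass{article}

\usepackage[inline]{enumitem}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}
\usepackage{multicol}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\tnext}{{\circ}}
\newcommand{\diam}{\lozenge}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\cl}{\mathcal}
\newcommand{\landi}{\cl L_\diam}
\newcommand{\logbasic}{\mathsf{ITL}^0_\diam}
\newcommand{\ST}{\mathrel{S_T}}
\newcommand{\remc}{{\ominus}}
\newcommand{\sub}{\mathrm{sub}}

\title{Completeness for the intuitionistic `eventually'\\ by filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di\'eguez and Fern\'andez-Duque proved that the intuitionistic temporal logic $\logbasic$ is complete for finite quasimodels, and hence for expanding posets.
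We give a short, self-contained proof of both results.
The finite quasimodel is obtained by a single filtration of the canonical model, ordered by inclusion, with no use of labelled trees or simulations.
The expanding poset consists of finite sets of time-stamped formulas, again ordered by inclusion.
\end{abstract}

\section{Introduction}

In classical temporal logic, completeness for `eventually' has a well-known short proof: filter the canonical model through a finite set of formulas, and apply the induction rule to a formula describing the states reachable from a given one.
Over an intuitionistic base, the successor relation must also be {\em forward-confluent} with respect to the order that interprets implication, and filtration through the subformulas of a formula may destroy this property.
We show that forward confluence can be retained by filtering through a larger set, so that the short proof becomes available for the intuitionistic logic of `next' ($\tnext$) and `eventually' ($\diam$).

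\subsection{State-of-the-art}

Boudou, Di\'eguez and Fern\'andez-Duque \cite{BDF17} introduced the intuitionistic temporal logic of expanding posets and proved its decidability.
Di\'eguez and Fern\'andez-Duque \cite{DF18} then showed that the calculus $\logbasic$ axiomatizes its $\{\tnext,\diam\}$-fragment.
Their main theorem says that every unprovable formula is falsified on a finite {\em quasimodel,} a labelled structure in which a world may have several successors.
The passage from quasimodels to expanding posets is a separate theorem of Boudou, Di\'eguez, Fern\'andez-Duque and Romero \cite{BDFR18}.

The proof in \cite{DF18} builds on a construction of Fern\'andez-Duque \cite{FD18}, in which the worlds are labelled trees that are minimal under a notion of reduction.
It imports from there the theorem that these trees form a finite structure with a surjective dynamic simulation to the canonical model.
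Simulability of each tree is then expressed by a recursively defined formula, five families of implications involving these formulas are derived, and the trees whose formulas are provable are discarded.
The journal version \cite{BDF22} takes the same route.
Later completeness theorems, such as those for ill-founded proofs \cite{AGLZ23} and for a language with co-implication \cite{FMZ24}, concern other calculi; see Zenger \cite{Zenger} for a recent account.
The difficulty of combining filtration with confluence conditions is pointed out, for related logics, in \cite{BG26,FM22}.

\subsection{Our main result}

We give a new proof of the main theorem of \cite{DF18} (Theorem \ref{thmMain}).
Let $\Sigma$ be the set of subformulas of an unprovable formula.
We close $\Sigma\cup\{\bot\}$ under disjunctions and under implications {\em with antecedent in $\Sigma$,} and filter through the resulting set.
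The machinery described above is replaced by two observations, each with a proof of a few lines: this set is finite up to equivalence (Lemma \ref{lemFinite}), and a step in the canonical model can be matched from any larger world of the filtration (Lemma \ref{lemStep}).
The latter yields seriality, forward confluence and the premise of the induction rule.
We also give a short proof of the passage to expanding posets (Theorem \ref{thmUnwind}), so that none of our arguments depends on a cited result.

Several ingredients are borrowed.
The formulas through which we filter are substitution instances of the {\em NNIL formulas} of Visser, van Benthem, de Jongh and Renardel de Lavalette \cite{NNIL}, and Lemma \ref{lemFinite} is a case of the known local finiteness of that class, with its usual proof (see also \cite[Lemma 2.8]{Moj22}).
Ilin, de Jongh and Yang \cite{IJY} study the connection of these formulas with monotone maps, which explains why they can take the place of simulations.
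The canonical model is standard, and the use of induction on a reachable set, familiar from Kozen and Parikh \cite{KP81}, is as in \cite{DF18}; our formulas $\chi(w)$ play the part of the simulation formulas there.
Finally, the idea of building an expanding poset whose worlds carry only finitely many positive commitments comes from \cite{BDFR18,BDF22}, where it is implemented with paths of partial types.
Our contributions are the filtration of Definition \ref{defFilt} together with Lemma \ref{lemStep}, and the simpler model of Section \ref{secPosets}.

\subsection*{Layout}
Sections \ref{secBasic}--\ref{secCan} contain the definitions and the standard facts about prime theories.
The proof of the main theorem occupies Sections \ref{secFilt} and \ref{secOmega}.
Section \ref{secPosets} deduces completeness for expanding posets.

\section{Syntax and semantics}\label{secBasic}

Formulas of the language $\landi$ are built from $\bot$ and countably many propositional variables using $\wedge$, $\vee$, $\to$ and the unary operators $\tnext$ and $\diam$.
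The symbols $\neg$, $\top$ and $\leftrightarrow$ are the usual abbreviations, an empty conjunction is $\top$, and $\sub(\varphi)$ is the set of subformulas of $\varphi$.

\subsection{Semantics}

An {\em expanding poset} is a non-empty poset $(W,\peq)$ with a monotone function $S\colon W\to W$.
A {\em model} adds to this a set of variables $V(w)$ for each $w\in W$, with $V(w)\subseteq V(v)$ whenever $w\peq v$.
We put $w\models p$ iff $p\in V(w)$, evaluate $\bot$, $\wedge$ and $\vee$ classically at each world, and set
\begin{align*}
w&\models\alpha\to\beta &&\text{iff \ every $v\seq w$ with $v\models\alpha$ has $v\models\beta$,}\\
w&\models\tnext\alpha &&\text{iff \ $S(w)\models\alpha$,}\\
w&\models\diam\alpha &&\text{iff \ $S^n(w)\models\alpha$ for some $n\geq 0$.}
\end{align*}
A formula is {\em valid} over expanding posets if it holds at all worlds of all models.

\subsection{The axiomatization}

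The calculus $\logbasic$ of \cite{DF18} has the axioms
\begin{multicols}2
\begin{enumerate}[label=(A\arabic*)]
\item\label{axTaut} instances of intuitionistic tautologies
\item\label{axBot} $\neg\tnext\bot$
\item\label{axAnd} $\tnext\alpha\wedge\tnext\beta\to\tnext(\alpha\wedge\beta)$
\item\label{axOr} $\tnext(\alpha\vee\beta)\to\tnext\alpha\vee\tnext\beta$
\item\label{axK} $\tnext(\alpha\to\beta)\to(\tnext\alpha\to\tnext\beta)$
\item\label{axFix} $\alpha\vee\tnext\diam\alpha\to\diam\alpha$
\end{enumerate}
\end{multicols}
\noindent and the rules
\begin{multicols}2
\begin{enumerate}[label=(R\arabic*)]
\item\label{rMP} $\dfrac{\alpha\quad\alpha\to\beta}{\beta}$
\item\label{rNec} $\dfrac{\alpha}{\tnext\alpha}$
\item\label{rMon} $\dfrac{\alpha\to\beta}{\diam\alpha\to\diam\beta}$
\item\label{rInd} $\dfrac{\tnext\alpha\to\alpha}{\diam\alpha\to\alpha}$
\end{enumerate}
\end{multicols}
\noindent We write $\vdash\alpha$ if $\alpha$ is a theorem of $\logbasic$, and call $\alpha$ and $\beta$ {\em equivalent} if $\vdash\alpha\leftrightarrow\beta$.

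\begin{lem}\label{lemInd}
For all formulas $\alpha$ and $\beta$:
\begin{enumerate}
\item\label{itInd} if $\vdash\alpha\to\beta$ and $\vdash\tnext\beta\to\beta$, then $\vdash\diam\alpha\to\beta$;
\item\label{itFix} $\vdash\diam\alpha\leftrightarrow\alpha\vee\tnext\diam\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first item, \ref{rMon} gives $\vdash\diam\alpha\to\diam\beta$ and \ref{rInd} gives $\vdash\diam\beta\to\beta$.
For the second, let $\beta=\alpha\vee\tnext\diam\alpha$, so that $\beta\to\diam\alpha$ is \ref{axFix}.
By \ref{rNec} and \ref{axK} we get $\vdash\tnext\beta\to\tnext\diam\alpha$, and thus $\vdash\tnext\beta\to\beta$.
Since $\vdash\alpha\to\beta$, the first item yields $\vdash\diam\alpha\to\beta$.
\end{proof}

\begin{prop}\label{propSound}
Every theorem of $\logbasic$ is valid over expanding posets.
\end{prop}

\begin{proof}
As $S$ and $V$ are monotone, an induction on formulas shows that truth is preserved upwards along $\peq$, so \ref{axTaut} is valid as in any Kripke model.
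Axiom \ref{axK} holds because $v\seq w$ implies $S(v)\seq S(w)$.
For \ref{rInd}, if $\tnext\alpha\to\alpha$ is valid and $S^n(w)\models\alpha$, then $\alpha$ holds successively at $S^{n-1}(w),\ldots,w$.
The other axioms and rules are immediate from the truth conditions.
\end{proof}

\section{Labelled structures}\label{secLabel}

From now on $\Sigma$ is a finite set of formulas closed under subformulas.
We recall the types and quasimodels of \cite{DF18}.
There a type is written as a partition $(\Phi^-;\Phi^+)$ of $\Sigma$; we record only $\Phi^+$, which determines it.

\begin{defn}\label{defType}
A {\em type} is a set $\Phi\subseteq\Sigma$ with $\bot\notin\Phi$ such that, whenever the compound formula shown belongs to $\Sigma$,
\begin{enumerate}[label=(\alph*)]
\item $\sigma\wedge\tau\in\Phi$ iff $\sigma\in\Phi$ and $\tau\in\Phi$;
\item $\sigma\vee\tau\in\Phi$ iff $\sigma\in\Phi$ or $\tau\in\Phi$;
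\item if $\sigma\to\tau\in\Phi$ and $\sigma\in\Phi$, then $\tau\in\Phi$;
\item if $\sigma\in\Phi$, then $\diam\sigma\in\Phi$.
\end{enumerate}
For types $\Phi$ and $\Psi$ we write $\Phi\ST\Psi$ if, with the same proviso,
\begin{enumerate}[label=(\alph*),start=5]
\item $\tnext\sigma\in\Phi$ iff $\sigma\in\Psi$;
\item $\diam\sigma\in\Phi$ iff $\sigma\in\Phi$ or $\diam\sigma\in\Psi$.
\end{enumerate}
\end{defn}

\begin{defn}\label{defQuasi}
A {\em $\Sigma$-quasimodel} is a tuple $\cl Q=(|\cl Q|,\peq,S,\ell)$, where $(|\cl Q|,\peq)$ is a poset of {\em worlds,} $S$ is a binary relation on $|\cl Q|$, and $\ell$ assigns a type to each world, subject to the following conditions.\footnote{The inequality in \ref{qImp} is misprinted as $v\peq w$ in the April 2018 text of \cite{DF18}. The proofs there use it as stated here.}
\begin{enumerate}[label=(Q\arabic*)]
\item\label{qMon} If $w\peq v$, then $\ell(w)\subseteq\ell(v)$.
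\item\label{qImp} If $\sigma\to\tau\in\Sigma\setminus\ell(w)$, then some $v\seq w$ has $\sigma\in\ell(v)$ and $\tau\notin\ell(v)$.
\item\label{qSer} {\em Seriality:} for every $w$ there is $v$ with $w\mathrel S v$.
\item\label{qConf} {\em Forward confluence:} if $w'\seq w\mathrel S v$, then $w'\mathrel S v'\seq v$ for some $v'$.
\item\label{qSens} {\em Sensibility:} if $w\mathrel S v$, then $\ell(w)\ST\ell(v)$.
\item\label{qOmega} {\em $\omega$-Sensibility:} if $\diam\sigma\in\ell(w)$, then $\sigma\in\ell(v)$ for some $v$ that is {\em reachable} from $w$, meaning that $w\mathrel{S^n}v$ for some $n\geq0$.
\end{enumerate}
It {\em falsifies} $\varphi\in\Sigma$ if $\varphi\notin\ell(w)$ for some world $w$.
\end{defn}

\section{The canonical model}\label{secCan}

A {\em theory} is a set of formulas that contains all theorems and is closed under modus ponens.
It is {\em prime} if it omits $\bot$ and contains a disjunct of each disjunction that it contains.
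The canonical model consists of the prime theories, ordered by inclusion, with the successor function
\[\remc\Gamma=\{\alpha:\tnext\alpha\in\Gamma\}.\]
We need two standard facts about it.

\begin{lem}[Lindenbaum Lemma]\label{lemLind}
If $\Gamma$ is a theory and $\alpha\to\beta\notin\Gamma$, then some prime theory $\Delta\supseteq\Gamma$ contains $\alpha$ and omits $\beta$.
\end{lem}

\begin{proof}
For any theory $\Theta$, the set $\Theta+\gamma=\{\eta:\gamma\to\eta\in\Theta\}$ is a theory including $\Theta\cup\{\gamma\}$.
By Zorn's lemma, $\Gamma+\alpha$ extends to a theory $\Delta$ that is maximal among those omitting $\beta$.
Clearly $\bot\notin\Delta$.
If $\gamma,\gamma'\notin\Delta$, then by maximality $\beta$ lies in both $\Delta+\gamma$ and $\Delta+\gamma'$.
Hence $\gamma\vee\gamma'\to\beta\in\Delta$, and so $\gamma\vee\gamma'\notin\Delta$.
\end{proof}

In particular, taking for $\Gamma$ the set of theorems, if $\nvdash\alpha\to\beta$ then some prime theory contains $\alpha$ and omits $\beta$.

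\begin{lem}\label{lemCan}
If $\Gamma$ is a prime theory, then so is $\remc\Gamma$. Moreover, $\Gamma\cap\Sigma$ is a type and $(\Gamma\cap\Sigma)\ST(\remc\Gamma\cap\Sigma)$.
\end{lem}

\begin{proof}
The set $\remc\Gamma$ is a theory by \ref{rNec} and \ref{axK}, and it is prime by \ref{axBot} and \ref{axOr}.
In Definition \ref{defType}, clauses (a)--(c) hold because $\Gamma$ is a prime theory, (e) is the definition of $\remc\Gamma$, and (d) and (f) follow from Lemma \ref{lemInd}.\ref{itFix} and primeness.
\end{proof}

\section{The filtration}\label{secFilt}

Let us first see why the sets $\Gamma\cap\Sigma$, ordered by inclusion, will not do.
Take $\Sigma=\sub(\tnext\neg p)$ and the model with two worlds $x\prec y$, both sent to $y$, in which $p$ holds only at $y$.
The theory of $x$ gives a step from the type $\varnothing$ to the type $\{p\}$.
A model in which $p$ is false everywhere gives the type $\{\neg p,\tnext\neg p\}$, which lies above $\varnothing$ but has no $S_T$-successor containing $p$.
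So forward confluence fails.
The offending inclusion disappears if we also record the formula $\tnext\neg p\to\bot$, which holds at $x$ and fails in the second model.

\subsection{The filtration set}

\begin{defn}
For $P\subseteq\Sigma$, let $\Sigma_P$ be the set of formulas generated by the grammar
\[\delta\ ::=\ \bot\ \mid\ \sigma\ \mid\ \delta\vee\delta\ \mid\ \pi\to\delta\qquad(\sigma\in\Sigma,\ \pi\in P).\]
We write $\Sigma^*$ for $\Sigma_\Sigma$.
\end{defn}

\begin{lem}\label{lemFinite}
Each $\Sigma_P$, and in particular $\Sigma^*$, is finite up to equivalence.
\end{lem}

\begin{proof}
We use induction on the size of $P$.
Let $\pi\in P$ and $\delta\in\Sigma_P$.
If we generate $\delta$ by the grammar but skip every step that prefixes `$\pi\to$', we obtain a formula $\delta'\in\Sigma_{P\setminus\{\pi\}}$.
Under the hypothesis $\pi$, any formula $\pi\to\gamma$ is intuitionistically equivalent to $\gamma$, so $\vdash\pi\to(\delta\leftrightarrow\delta')$.
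Thus $\pi\to\delta$ is equivalent to $\pi\to\delta'$.

By the induction hypothesis, there are therefore only finitely many formulas $\pi\to\delta$ with $\pi\in P$ and $\delta\in\Sigma_P$, up to equivalence (and none if $P=\varnothing$).
Every member of $\Sigma_P$ is a disjunction of such formulas and members of $\Sigma\cup\{\bot\}$, and finitely many formulas have only finitely many inequivalent disjunctions.
\end{proof}

\subsection{The filtered structure}

\begin{defn}\label{defFilt}
For a prime theory $\Gamma$, let $[\Gamma]=\Gamma\cap\Sigma^*$.
The structure $\cl Q_\Sigma$ has these sets as its worlds, ordered by inclusion and labelled by $\ell(w)=w\cap\Sigma$.
We put $w\mathrel S v$ iff there is a prime theory $\Delta$ such that
\[\ell(w)\subseteq[\Delta]\subseteq w\qquad\text{and}\qquad v=[\remc\Delta].\]
\end{defn}

Note that we do not require $[\Delta]=w$, as one would in the smallest filtration.
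The two inclusions still guarantee that $\Delta\cap\Sigma=\ell(w)$.

Each world is a union of equivalence classes of $\Sigma^*$, so $\cl Q_\Sigma$ is finite by Lemma~\ref{lemFinite}.
Given a world $w$, choose one formula from each class in $\Sigma^*\setminus w$ (the class of $\bot$ is among these), and let $\chi(w)$ be their disjunction.
Then $\chi(w)\in\Sigma^*$, and for every prime theory $\Gamma$,
\begin{equation}\label{eqChi}
\chi(w)\notin\Gamma\quad\text{iff}\quad[\Gamma]\subseteq w.
\end{equation}
The next lemma is the heart of the proof.

\begin{lem}\label{lemStep}
If $\Gamma$ is a prime theory and $w$ is a world with $[\Gamma]\subseteq w$, then there is a world $v$ with $w\mathrel S v$ and $[\remc\Gamma]\subseteq v$.
\end{lem}

\begin{proof}
Write $w=[\Theta]$ and $\ell(w)=\{\sigma_1,\ldots,\sigma_k\}$, and let $\alpha=\bigwedge\ell(w)$.
The theory $\Theta$ contains $\alpha$ and, by \eqref{eqChi}, omits $\chi(w)$, so it omits $\alpha\to\chi(w)$.
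This formula is equivalent to
\[\sigma_1\to(\sigma_2\to\cdots\to(\sigma_k\to\chi(w))\cdots),\]
which belongs to $\Sigma^*$.
Since $\Gamma\cap\Sigma^*\subseteq\Theta$, it follows that $\Gamma$ omits $\alpha\to\chi(w)$ too.

Lemma \ref{lemLind} now gives a prime theory $\Delta\supseteq\Gamma$ with $\alpha\in\Delta$ and $\chi(w)\notin\Delta$.
By \eqref{eqChi}, this means that $\ell(w)\subseteq[\Delta]\subseteq w$.
So $v=[\remc\Delta]$ satisfies $w\mathrel S v$, and $[\remc\Gamma]\subseteq v$ because $\Gamma\subseteq\Delta$.
\end{proof}

\begin{prop}\label{propWeak}
The labels of $\cl Q_\Sigma$ are types, and $\cl Q_\Sigma$ satisfies \ref{qMon}--\ref{qSens}.
\end{prop}

\begin{proof}
The first assertion and \ref{qSens} follow from Lemma \ref{lemCan}, and \ref{qMon} is trivial.
For \ref{qImp}, if $w=[\Gamma]$ and $\sigma\to\tau\in\Sigma\setminus\ell(w)$, then Lemma \ref{lemLind} gives a prime $\Delta\supseteq\Gamma$ containing $\sigma$ and omitting $\tau$, and we take $v=[\Delta]$.
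Condition \ref{qSer} follows from Lemma \ref{lemStep} with $w=[\Gamma]$.
For \ref{qConf}, let $\Delta$ witness $w\mathrel S v$ and let $w\subseteq w'$.
Then $[\Delta]\subseteq w'$, so Lemma \ref{lemStep} gives $v'$ with $w'\mathrel S v'$ and $v=[\remc\Delta]\subseteq v'$.
\end{proof}

\section{\texorpdfstring{$\omega$}{omega}-Sensibility}\label{secOmega}

The remaining condition is obtained from Lemma \ref{lemStep} and the induction rule.

\begin{prop}\label{propOmega}
$\cl Q_\Sigma$ satisfies \ref{qOmega}.
\end{prop}

\begin{proof}
Let $w=[\Theta]$ and $\diam\sigma\in\ell(w)$.
Let $R$ be the finite set of worlds reachable from $w$, and put $\rho=\bigwedge_{v\in R}\chi(v)$.
By \eqref{eqChi}, for every prime theory $\Gamma$,
\begin{equation}\label{eqRho}
\rho\notin\Gamma\quad\text{iff}\quad[\Gamma]\subseteq v\text{ for some }v\in R.
\end{equation}
As $R$ is closed under $S$, Lemma \ref{lemStep} shows that if the right-hand side holds for $\Gamma$, then it holds for $\remc\Gamma$.
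So every prime theory that omits $\rho$ omits $\tnext\rho$, and Lemma \ref{lemLind} yields $\vdash\tnext\rho\to\rho$.

Now $\Theta$ contains $\diam\sigma$, and it omits $\rho$ because $w\in R$.
Hence $\nvdash\diam\sigma\to\rho$, and therefore $\nvdash\sigma\to\rho$ by Lemma \ref{lemInd}.\ref{itInd}.
Take a prime theory $\Gamma$ that contains $\sigma$ and omits $\rho$.
By \eqref{eqRho} there is $v\in R$ with $\sigma\in[\Gamma]\subseteq v$, so that $\sigma\in\ell(v)$.
\end{proof}

This completes the proof of the main theorem of \cite{DF18}.

\begin{theorem}\label{thmMain}
Every $\varphi\in\landi$ that is not provable in $\logbasic$ is falsified on a finite $\sub(\varphi)$-quasimodel.
\end{theorem}

\begin{proof}
Let $\Sigma=\sub(\varphi)$.
By Propositions \ref{propWeak} and \ref{propOmega}, the finite structure $\cl Q_\Sigma$ is a $\Sigma$-quasimodel.
Since $\nvdash\top\to\varphi$, some prime theory $\Gamma$ omits $\varphi$, and then $\varphi\notin\ell([\Gamma])$.
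\end{proof}

\section{From quasimodels to expanding posets}\label{secPosets}

Completeness for expanding posets now follows by the theorem of \cite{BDFR18} that is quoted for this purpose in \cite{DF18}.
We give a direct proof of that step as well.

Fix any $\Sigma$-quasimodel $\cl Q$.
A {\em run} is an infinite path $\vec w=(w_0\mathrel S w_1\mathrel S\cdots)$ such that whenever $\diam\sigma\in\ell(w_i)$, there is $j\geq i$ with $\sigma\in\ell(w_j)$.

\begin{lem}\label{lemRun}
Every finite path $w_0\mathrel S\cdots\mathrel S w_n$ is an initial segment of a run.
\end{lem}

\begin{proof}
Extend the path in infinitely many rounds.
In each round, go through the formulas $\diam\sigma\in\Sigma$ in turn; if $\diam\sigma$ is in the label of the current last world, use \ref{qOmega} to continue to a world whose label contains $\sigma$.
End the round by adding one more step, using \ref{qSer}.
If in the resulting path we had $\diam\sigma\in\ell(w_i)$ but $\sigma\notin\ell(w_j)$ for all $j\geq i$, then by \ref{qSens} $\diam\sigma$ would stay in all later labels, and a later round would reach $\sigma$, a contradiction.
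\end{proof}

\begin{defn}
Given a run $\vec w$, let $L(\vec w)=\{(i,\sigma):i\geq0,\ \sigma\in\ell(w_i)\}$.
The {\em premises} of a pair in $L(\vec w)$ are the following pairs of $L(\vec w)$:
\begin{enumerate}[label=(\alph*)]
\item for $(i,\sigma\wedge\tau)$, $(i,\sigma\vee\tau)$ and $(i,\sigma\to\tau)$, those among $(i,\sigma)$ and $(i,\tau)$ that belong to $L(\vec w)$;
\item for $(i,\tnext\sigma)$, the pair $(i+1,\sigma)$;
\item for $(i,\diam\sigma)$, the pair $(j,\sigma)$, where $j\geq i$ is least with $\sigma\in\ell(w_j)$.
\end{enumerate}
Pairs $(i,p)$ have no premises.
A {\em certificate on $\vec w$} is a finite subset of $L(\vec w)$ that is closed under taking premises.
\end{defn}

A pair has at most two premises, and their formulas are shorter than its own.
Hence every finite subset of $L(\vec w)$ is contained in a certificate on $\vec w$.

Let $\cl M$ have as its worlds all sets that are certificates on some run, ordered by inclusion, with
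\[S_{\cl M}(H)=\{(i,\sigma):i\geq 0,\ (i+1,\sigma)\in H\},\qquad V(H)=\{p:(0,p)\in H\}.\]
If $H$ is a certificate on $(w_0,w_1,\ldots)$, then $S_{\cl M}(H)$ is a certificate on the run $(w_1,w_2,\ldots)$.
Both $S_{\cl M}$ and $V$ are monotone, so $\cl M$ is a model whenever $\cl Q$ is non-empty.
A set may be a certificate on several runs, and the next lemma applies to each of them.

\begin{lem}\label{lemTruth}
For every $\psi\in\Sigma$, every run $\vec w$ and every certificate $H$ on $\vec w$:
\begin{enumerate}[label=(\roman*)]
\item\label{itPos} if $(0,\psi)\in H$, then $H\models\psi$;
\item\label{itNeg} if $H\models\psi$, then $\psi\in\ell(w_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both claims by induction on $\psi$, for all runs and certificates at once.
They are clear for variables and $\bot$.
Since $S^j_{\cl M}(H)$ is a certificate on $(w_j,w_{j+1},\ldots)$, the induction hypothesis gives, for all $j$ and all proper subformulas $\sigma$ of $\psi$,
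\begin{equation}\label{eqIH}
(j,\sigma)\in H\quad\Longrightarrow\quad S^j_{\cl M}(H)\models\sigma\quad\Longrightarrow\quad\sigma\in\ell(w_j).
\end{equation}

\noindent{\sc Conjunction and disjunction.}
If $(0,\sigma\wedge\tau)\in H$, then $\sigma$ and $\tau$ belong to the type $\ell(w_0)$, so $(0,\sigma),(0,\tau)\in H$ and $H\models\sigma\wedge\tau$.
If $H\models\sigma\wedge\tau$, then $\sigma,\tau\in\ell(w_0)$, so $\sigma\wedge\tau\in\ell(w_0)$.
For $\sigma\vee\tau$, argue in the same way with one of $\sigma,\tau$ in place of both.
\medskip

\noindent{\sc Tenses.}
If $(0,\tnext\sigma)$ or $(0,\diam\sigma)$ is in $H$, then so is its premise, and \ref{itPos} follows from \eqref{eqIH}.
If $H\models\tnext\sigma$, then $\sigma\in\ell(w_1)$ by \eqref{eqIH}, so $\tnext\sigma\in\ell(w_0)$ by \ref{qSens}.
If $H\models\diam\sigma$, then $\sigma\in\ell(w_j)$ for some $j$, and \ref{qSens} puts $\diam\sigma$ successively in $\ell(w_j),\ldots,\ell(w_0)$.
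\medskip

\noindent{\sc Implication.}
For \ref{itPos}, suppose that $(0,\sigma\to\tau)\in H\subseteq K$ and $K\models\sigma$, where $K$ is a certificate on a run $\vec v$.
Then $\ell(v_0)$ contains $\sigma\to\tau$ because $K\subseteq L(\vec v)$, and contains $\sigma$ by the induction hypothesis, so it contains $\tau$.
Thus $(0,\tau)$ is a premise of $(0,\sigma\to\tau)$ on $\vec v$.
It follows that $(0,\tau)\in K$, and so $K\models\tau$.

For \ref{itNeg}, suppose that $\sigma\to\tau\notin\ell(w_0)$.
By \ref{qImp} there is $v_0\seq w_0$ with $\sigma\in\ell(v_0)$ and $\tau\notin\ell(v_0)$.
Let $n$ bound the indices occurring in the finite set $H$.
Applying \ref{qConf} $n$ times gives a path $v_0\mathrel S\cdots\mathrel S v_n$ with $v_i\seq w_i$ for all $i\leq n$, which we extend to a run $\vec v$ by Lemma \ref{lemRun}.
By \ref{qMon}, the finite set $H\cup\{(0,\sigma)\}$ is contained in $L(\vec v)$, and hence in a certificate $K$ on $\vec v$.
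The induction hypothesis gives $K\models\sigma$ and $K\not\models\tau$, so $H\not\models\sigma\to\tau$.
\end{proof}

\begin{theorem}\label{thmUnwind}
A formula falsified on a $\Sigma$-quasimodel is not valid over expanding posets.
\end{theorem}

\begin{proof}
If $\varphi\in\Sigma\setminus\ell(w)$, use Lemma \ref{lemRun} to find a run that starts at $w$.
The empty set is a certificate on this run, so $\varnothing\not\models\varphi$ in $\cl M$ by Lemma \ref{lemTruth}\ref{itNeg}.
\end{proof}

\begin{cor}\label{corComplete}
For $\varphi\in\landi$, the following are equivalent:
\begin{enumerate*}[label=(\arabic*)]
\item $\varphi$ is provable in $\logbasic$;
\item $\varphi$ is valid over expanding posets;
\item no finite $\sub(\varphi)$-quasimodel falsifies $\varphi$.
\end{enumerate*}
\end{cor}

\begin{proof}
Proposition \ref{propSound}, Theorem \ref{thmUnwind} and Theorem \ref{thmMain} give, in this order, the implications from (1) to (2), from (2) to (3) and from (3) to (1).
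\end{proof}

\section*{Concluding remarks}

Each of the two closure conditions on $\Sigma^*$ has one purpose.
Disjunctions let us express the inclusion $[\Gamma]\subseteq w$ by the failure of a single formula of $\Sigma^*$, and implications with antecedent in $\Sigma$ let us add $\ell(w)$ to $\Gamma$ without losing this inclusion.
No other antecedents are needed, and this is what keeps the filtration finite.

The construction does not produce quasimodels of elementary size.
If $\Sigma$ has $s$ elements, the proof of Lemma \ref{lemFinite} bounds the number of classes in $\Sigma^*$ by $n_s$, where $n_0=2^s$ and $n_k=2^{s+kn_{k-1}}$.
By \eqref{eqChi} a world $w$ is determined by the class of $\chi(w)$, so $\cl Q_\Sigma$ has at most $n_s$ worlds.
Like the bound in \cite{DF18,FD18}, this is a tower of exponentials of height linear in $s$.
It would be interesting to know whether a much smaller filtration set suffices, and whether the same device applies to other intuitionistic fixed point logics with a forward confluence condition.

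\end{document}
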